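\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Unimodular points of plane curves]{On unimodular points of plane curves and the sharpness of the mixed volume bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Unimodular points, Newton polygon, amoeba map}
\subjclass[2020]{14P05, 14M25, 52A39}

\begin{document}

\begin{abstract}
It is shown that, for every lattice polygon $P$, the largest number of isolated zeros on the torus $|z_1|=|z_2|=1$ of a complex Laurent polynomial with Newton polygon $P$ equals $\Area(P-P)-2\Area(P)$. Thus Mikhalkin's mixed volume bound for the fibers of the amoeba map is sharp for curves. For $n$ equations in $2n$ variables, $n\ge2$, we find Newton polytopes for which the bound is not attained, and is even too large by a factor exponential in $n$. Earlier sharpness results concerned special polygons, such as rectangles and triangles.
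\end{abstract}

\maketitle

\section{Introduction}

Given a complex Laurent polynomial $f=\sum c_az^a$ in $m$ variables, we put $f^*=\sum\bar c_az^{-a}$, so that $f^*=\bar f$ on the torus $T^m=\{|z_1|=\dots=|z_m|=1\}$. Points of $T^m$ are called \emph{unimodular}. A common zero of $f_1,\dots,f_n$ on $T^{2n}$ is \emph{non-degenerate} if the map $(f_1,\dots,f_n)\colon T^{2n}\to\C^n$ has invertible differential there. Such a zero is a simple solution of the system $f_j=f_j^*=0$, $j=1,\dots,n$. If the exponents of $f_j$ lie in a lattice polytope $P_j$, then by Bernstein's theorem \cite{B} the number of these zeros is at most the mixed volume
\[
\beta(P_1,\dots,P_n)=\MV(P_1,-P_1,\dots,P_n,-P_n).
\]
This is the bound of G.~Mikhalkin \cite{M} for the regular fibers of the amoeba map of a half-dimensional complete intersection. The problem is to decide whether it is attained, that is, whether all the solutions can be unimodular.

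Intersections of curves with maximal compact subgroups were studied by P.~Corvaja, D.~Masser and U.~Zannier \cite{CMZ} in connection with the Manin--Mumford conjecture. For rational curves of bidegree $(n_1,n_2)$ with finitely many unimodular points, F.~Pakovich and I.~Shparlinski \cite{PS} bounded the number of these points by $(n_1+n_2)^2$. S.~Orevkov and F.~Pakovich \cite{OP} found the exact maximum $2n_1n_2$, which solves our problem for rectangles. For curves $p(z)=q(w)$, a sharp bound is due to J.~Quine \cite{Q} when $p,q$ are polynomials, and L.~Kovalev and X.~Yang \cite{KY} gave an upper bound when they are Laurent polynomials. Any triangle can be treated by means of a trinomial, and any centrally symmetric polygon by means of products of sines. To our knowledge, the answer for a general polygon has not been known. The similar count for the involution $(z,w)\mapsto(\bar w,\bar z)$ is far from sharp, see \cite{KN,LRZ}. Also, the usual patchworking is not available here, since rescaling the variables moves the torus.

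We show that the bound is attained for all Newton polytopes if and only if $n=1$.

\begin{theorem}\label{main}
Let $P\subset\R^2$ be a convex lattice polygon of positive area. A non-zero Laurent polynomial with exponents in $P$ has at most
\[
\beta(P)=\Area(P-P)-2\Area(P)
\]
isolated zeros on $T^2$. There is a non-singular irreducible curve in $(\C^*)^2$ with Newton polygon $P$ which has exactly $\beta(P)$ unimodular points, all of them non-degenerate.
\end{theorem}

The construction rests on a theorem of R.~Schneider \cite{S}: every plane convex body has a translate $Q$ such that $Q\cup(-Q)$ is convex. For a suitable translate of $P$, the polygons $Q\cap(-Q)$ and $Q\cup(-Q)$ are centrally symmetric and have mixed area $\beta(P)$. They carry two real products of sines with $\beta(P)$ common zeros, and we combine these products into one complex polynomial with exponents in $P$.

\begin{theorem}\label{higher}
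There is a constant $\kappa<1$ with the following property. For every $n\ge2$ there are lattice polytopes $P_1,\dots,P_n\subset\R^{2n}$ with $\beta(P_1,\dots,P_n)>0$ such that any Laurent polynomials with exponents in $P_1,\dots,P_n$, respectively, have at most $\kappa^{\lfloor n/2\rfloor}\beta(P_1,\dots,P_n)$ non-degenerate common zeros on $T^{2n}$.
\end{theorem}

For $n=2$ the polytopes are a unimodular $4$-simplex and a triangle. We also obtain the exact form of the bound of Kovalev and Yang.

\begin{corollary}\label{cor}
Let $p_k$, $k=1,2$, be non-constant Laurent polynomials in one variable with exponents in $[-m_k,n_k]$, where $0\le m_k\le n_k$. If the set $p_1(T^1)\cap p_2(T^1)$ is finite, then it has at most $2n_1n_2+2\max(m_1n_2,m_2n_1)$ points, and this bound is attained.
\end{corollary}

The bound $4n_1n_2-2(n_1-m_1)(n_2-m_2)$ of \cite[Theorem 5.1]{KY} is strictly larger whenever $0<m_k<n_k$ for $k=1,2$.

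Section 2 contains the proof of Theorem \ref{higher}. Section 3, which can be read independently, contains the proofs of Theorem \ref{main} and Corollary \ref{cor}. In both we use Bernstein's theorem in the following form. The number of isolated solutions in $(\C^*)^m$ of $m$ Laurent equations, counted with multiplicities, is at most the mixed volume of their Newton polytopes, with equality for generic coefficients. In the plane,
\begin{equation}\label{mv}
\MV(P,Q)=\Area(P+Q)-\Area(P)-\Area(Q)=\sum_\nu h_Q(\nu),
\end{equation}
where $h_Q$ is the support function, and $\nu$ runs over the outer normals to the sides of $P$, each taken with the length of its side.

\section{Unimodular points of curves with five monomials}

We identify $T^m$ with $(\R/2\pi\Z)^m$ and write Laurent polynomials also as functions of the angles.

Let $\Pi$ be the pentagon with vertices
\[
a_0=(0,1),\quad a_1=(2,0),\quad a_2=(1,-1),\quad a_3=(-1,-1),\quad a_4=(-2,0).
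\]
A direct computation, using \eqref{mv}, shows that
\begin{enumerate}
\item[(i)] $\Pi$ has no parallel sides, and $\beta(\Pi)=3+2+2+2+3=12$;
\item[(ii)] the quadrilateral obtained by deleting $a_j$ has $\beta=8$ for $j=0$, and $\beta=10$ for $j\ne0$;
\item[(iii)] $|\det(a_k-a_j,a_l-a_j)|\le5$ for all $j,k,l$.
\end{enumerate}
The differences $a_j-a_0$ generate $\Z^2$. Hence we can fix $b_0,\dots,b_4\in\Z^2$ such that the points $(a_j,b_j)$ form an affine basis of $\Z^4$. For a positive integer $N$ put
\[
A_N=\{Na_j+b_j\mid j=0,\dots,4\},\qquad \Pi_N=\conv A_N .
\]
By continuity of the mixed area, $\beta(\Pi_N)/N^2\to12$ as $N\to\infty$.

\begin{theorem}\label{five}
Let $M_N$ be the largest number of non-degenerate zeros on $T^2$ of a Laurent polynomial with exponents in $A_N$. Then $\limsup M_N/N^2<12$.
\end{theorem}

In particular, the monomials at the vertices of $P$ do not always suffice in Theorem \ref{main}. Before proving Theorem \ref{five}, we deduce Theorem \ref{higher} from it.

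\begin{proof}[Proof of Theorem \ref{higher}]
Fix $N$ so large that $\kappa=M_N/\beta(\Pi_N)<1$. Let $x=(x_1,x_2)$, $y=(y_1,y_2)$ be the coordinates on $(\C^*)^4$, and put $s_k=x_ky_k^{-N}$. Then $(s,y)$ are also coordinates. Let $P_1$ be the simplex with vertices $(a_j,b_j)$, and let $P_2$ be the Newton triangle of $1+s_1+s_2$. The only lattice points of these polytopes are their vertices, so the corresponding polynomials are
\[
f_1=\sum_jc_js^{a_j}y^{Na_j+b_j},\qquad f_2=\lambda_0+\lambda_1s_1+\lambda_2s_2 .
\]
Solving a generic system with polytopes $\pm P_1,\pm P_2$ first for $s$ and then for $y$, we get $\beta(P_1,P_2)=2\beta(\Pi_N)$.

The Jacobian matrix of $(f_1,f_2)$ is block triangular. So at a non-degenerate unimodular zero, $s$ is one of at most two non-degenerate zeros of $f_2$, and $y$ is one of at most $M_N$ non-degenerate zeros of $f_1(s,\cdot)$. This gives at most $2M_N=\kappa\beta(P_1,P_2)$ zeros.

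For general $n$, take $\lfloor n/2\rfloor$ copies of this pair in disjoint groups of variables. If $n$ is odd, add a linear equation in the two remaining variables. Both $\beta$ and the number of non-degenerate zeros are multiplicative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
At the scale $1/N$, a polynomial with exponents in $A_N$ looks like a polynomial with exponents $a_j$ whose coefficients have fixed moduli and slowly varying arguments. In Steps 1 and 2 we show that, for any positive moduli, some arguments give fewer than $12$ zeros. In Steps 3 and 4 we pass to a limit, in which the moduli may vanish, and in Step 5 we count the zeros.

\smallskip
\emph{Step 1.} Fix $r_0,\dots,r_4>0$, and for $\phi\in\R^5$ put $g_\phi=\sum r_je^{i\phi_j}x^{a_j}$. By (i), no side of $\Pi$ has the same outer normal direction as a side of $-\Pi$. So the common Minkowski summands of $\Pi$ and $-\Pi$ are points, and $g_\phi$, $g_\phi^*$ are coprime. Let $\mu(\phi)\le12$ be the number of their common zeros on $T^2$, counted with multiplicities. By conservation of multiplicity and compactness of $T^2$, the function $\mu$ is upper semicontinuous. We claim that
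\begin{equation}\label{claim}
\text{the open set }\{\phi\mid\mu(\phi)\le11\}\text{ is not empty.}
\end{equation}

Assume that $\mu\equiv12$. Define $S\colon\C^5\to\C^2$ and $L\colon\C^2\to\C^5$ by
\[
S(\phi)=\Big(\sum r_j\cos\phi_j,\ \sum r_j\sin\phi_j\Big),\qquad
L\xi=(\la a_j,\xi\ra)_{j=0,\dots,4}.
\]
For real $\phi$, the equation $S(\phi+L\xi)=0$ says that $g_\phi=g_\phi^*=0$ at $x=e^{i\xi}$. Its solutions $\xi\in\C^2$ are isolated, and by our assumption and Bernstein's theorem they are all real.

Let $X\subset T^5$ be the zero set of $S$. It is invariant under translations along $\mathbf1=(1,\dots,1)$. Let $X^\circ\subset X$ be the subset where the plane vectors $e^{i\phi_j}$ are not all collinear. The differential $dS$ is surjective on $X^\circ$, so $X^\circ$ is a $3$-manifold, and $X\setminus X^\circ$ is a finite union of circles. Put $J=\det(dS\circ L)$.

We show that $J\ne0$ on $X^\circ$. This is an instance of the theorem of M.~Kummer and E.~Shamovich \cite[Theorem 2.19]{KS} that real fibered morphisms are unramified at smooth real points, and it can be checked directly. Let $\phi\in X^\circ$ and $v\in\R^5$. Near the origin of $\C^3$, the equation $S(\phi+L\xi+tv)=0$ defines a curve, and $t$ is non-constant on each of its branches. Parametrize one branch by $t=\tau^k$, $\xi=\sum_{l\ge1}\xi_l\tau^l$. Since $\xi$ is real whenever $t$ is real, both $\xi_l$ and $\xi_le^{\pi il/k}$ are real. Hence $\xi_l=0$ unless $k$ divides $l$, and $\xi$ is a real analytic function of $t$. Differentiating at $t=0$, we find that $dS(v)\in dS(L\R^2)$. As $v$ is arbitrary and $dS$ is surjective, $J(\phi)\ne0$.

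\smallskip
\emph{Step 2.} By Step 1, the set $X^+=\{\phi\in X^\circ\mid J(\phi)>0\}$ is a union of components of $X^\circ$. Orient it so that its local intersection number with a transversal parametrized surface is the sign of the Jacobian of $S$ on this surface. The closure of $X^+$ is semialgebraic and differs from $X^+$ by a set of dimension at most one, so it is an integral $3$-cycle. Let $\omega(v,v')$ be its intersection number with the class $v\wedge v'\in\Lambda^2\Z^5=H_2(T^5)$. This class is represented by any translate of the torus spanned by $v$ and $v'$.

A generic translate of the torus $\xi\mapsto L\xi$ misses $X\setminus X^\circ$, and so it meets $X$ transversally at $12$ points. The signs of $J$ at these points add up to zero, since a map $T^2\to\R^2$ has degree zero. Thus six of the points lie in $X^+$. Writing $d_{kl}=\omega(e_k,e_l)$, where $e_0,\dots,e_4$ is the standard basis, we get
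\begin{equation}\label{six}
\sum_{k<l}d_{kl}\det(a_k,a_l)=6 .
\end{equation}

On the other hand, the integers $d_{kl}=-d_{lk}$ have three properties.
\begin{enumerate}
\item[(a)] $\sum_ld_{kl}=0$ for each $k$. Indeed, a generic translate of the torus spanned by $e_k$ and $\mathbf1$ misses $X$, because $X$ has dimension at most $3$ and is invariant along $\mathbf1$.
\item[(b)] $|d_{kl}|\le1$. Indeed, on a translate of the torus spanned by $e_k$ and $e_l$, the equation of $X$ is $r_ke^{i\phi_k}+r_le^{i\phi_l}=\mathrm{const}$. For a generic translate it has either no solutions or two, and the Jacobian $r_kr_l\sin(\phi_l-\phi_k)$ has opposite signs at the two solutions.
\item[(c)] If $d_{kl}\ne0$, then $r_k+r_l\ge\frac12\sum r_j$. Otherwise a translate on which the other three angles are equal misses $X$.
\end{enumerate}
Consider the graph whose edges are the pairs $\{k,l\}$ with $d_{kl}\ne0$. By (c), any two edges have a common vertex, since all five $r_j$ are positive. By (a), no vertex has valency one. So either there are no edges, or they form a triangle $jkl$, with $d_{jk}=d_{kl}=d_{lj}=\pm1$ by (a) and (b). The left side of \eqref{six} is then $0$ or $\pm\det(a_k-a_j,a_l-a_j)$. This contradicts (iii), and \eqref{claim} is proved.

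\smallskip
\emph{Step 3.} From now on $N$ runs over a sequence along which $M_N/N^2$ tends to its upper limit, and we pass to subsequences freely. Choose polynomials $f_N$ with $M_N$ non-degenerate zeros. Trinomials show that $M_N>0$ for large $N$. We can write $f_N(\theta)=\Phi_N(N\theta,\theta)$, where
\[
\Phi_N(\xi,\eta)=\sum_jr_{j,N}e^{i\phi_{j,N}},\qquad
\phi_{j,N}=\la a_j,\xi\ra+\la b_j,\eta\ra+t_{j,N},
\]
with $r_{j,N}\ge0$ and $\max_jr_{j,N}=1$. We may assume that $r_{j,N}\to r_j$ and $t_{j,N}\to t_j$. Denote the limits of $\phi_{j,N}$ and $\Phi_N$ by $\phi_j$ and $\Phi$. By the choice of the $b_j$, the differences $\phi_j-\phi_0$, $j=1,\dots,4$, are angular coordinates on $T^4$.

We shall construct entire maps $G_N\colon\C^4\to\C^2$ which have the same real zeros as $\Phi_N$ and converge locally uniformly to a map $G$. This map is $2\pi$-periodic up to sign and has the following property.
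\begin{enumerate}
\item[$(*)$] For almost every $\eta\in T^2$, the real zeros of $G(\cdot,\eta)$ are isolated in its zero set in $\C^2$. Their number $m(\eta)$ modulo $2\pi\Z^2$, counted with multiplicities, is at most $12$ almost everywhere, and at most $11$ almost everywhere on a non-empty open set.
\end{enumerate}
The case where two of the $r_j$ equal $1$ and the others vanish is left to Step 4. In all the other cases, let $G_N$ be the holomorphic extension of $(\re\Phi_N,\im\Phi_N)$.

If all $r_j>0$, then $m(\eta)=\mu(\phi(0,\eta))$. The function $\mu$ does not change when $L\xi$ or a multiple of $\mathbf1$ is added to its argument, and every point of $\R^5$ is obtained in this way from some $\phi(0,\eta)$. So $(*)$ follows from \eqref{claim}.

Suppose that some $r_j=0$. If $\Phi$ is a monomial, then $m=0$. Otherwise $\Phi$ is irreducible, since up to a monomial factor it has degree one in the coordinates $e^{i(\phi_j-\phi_0)}$. It does not divide $\Phi^*$: either its Newton simplex is not centrally symmetric, or it is a binomial whose coefficients have different moduli. Hence $\{\Phi=\Phi^*=0\}\subset(\C^*)^4$ has dimension at most two. Its fibers over the last two coordinates are finite outside a proper algebraic subset of $(\C^*)^2$, and such a subset meets $T^2$ in a null set. By (ii) and Bernstein's theorem, $m\le10$ almost everywhere.

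\smallskip
\emph{Step 4.} Let $r_k=r_l=1$ and $r_j=0$ for $j\ne k,l$. Put $\delta_N=\phi_{k,N}-\phi_{l,N}$ and $\delta=\phi_k-\phi_l$. Multiply $\Phi_N$ by $e^{-i(\phi_{k,N}+\phi_{l,N})/2}$. The real part of the product tends to $2\cos(\delta/2)$, and its imaginary part is
\[
(r_{k,N}-r_{l,N})\sin(\delta_N/2)+\sum_{j\ne k,l}r_{j,N}\sin(\phi_{j,N}-\phi_{l,N}-\delta_N/2).
\]
The four coefficients here are not all zero, because $f_N$ has a non-degenerate zero. Divide the imaginary part by the largest of their moduli, and let $G_N$ consist of the real part and this quotient. Along a subsequence, $G_N$ tends to
\[
G=\Big(2\cos(\delta/2),\ \gamma\sin(\delta/2)+\sum_{j\ne k,l}\gamma_j\sin(\phi_j-\phi_l-\delta/2)\Big),
\]
where $\gamma$ and the $\gamma_j$ are not all zero.

The first component vanishes simply on the $3$-torus $\delta\equiv\pi\pmod{2\pi}$. On this torus the second component equals $\pm H$, where
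\[
H=\gamma-\sum_{j\ne k,l}\gamma_j\cos(\phi_j-\phi_l).
\]
The three angles $\phi_j-\phi_l$ are coordinates there, so $H$ vanishes only on a null set. For fixed $\eta$, the equation $\delta\equiv\pi$ defines $q$ parallel circles, where $q$ is the lattice length of $a_k-a_l$. By Fubini's theorem, for almost every $\eta$ the function $H$ does not vanish identically on any of them. On each circle it is a trigonometric polynomial of degree at most $\max_j|\det(a_k-a_l,a_j-a_l)|/q\le5/q$. Thus $m(\eta)\le10$, and $(*)$ holds again.

\smallskip
\emph{Step 5.} By $(*)$ and Fubini's theorem, there is a translate $K$ of $[0,2\pi)^2$ such that $G(\cdot,\eta)$ has no zeros on $\partial K$ for almost every $\eta$. The squares $(K+2\pi p)/N$, $p\in\Z^2$, divide $T^2$ into $N^2$ cells. Let $m_N(\eta)$ be the number of non-degenerate zeros of $f_N$ in the cell containing $\eta$. Then $M_N/N^2=\int m_N$, the integral being taken over the Haar probability measure on $T^2$.

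In the coordinate $\xi\in K$ on this cell, $f_N$ equals $\Phi_N(\xi,\eta_N+\xi/N)$, where $\eta_N=2\pi p/N\to\eta$. The maps $G_N(\xi,\eta_N+\xi/N)$ tend to $G(\xi,\eta)$ locally uniformly on $\C^2$. Their zeros in $K$ accumulate only at real zeros of $G(\cdot,\eta)$, and an isolated zero of multiplicity $\rho$ attracts at most $\rho$ of them. Hence $\limsup m_N(\eta)\le m(\eta)$ almost everywhere.

The functions $m_N$ are uniformly bounded. Indeed, by A.~Gabrielov's theorem \cite{G}, if $F(\xi,c)$ is real analytic near a product of compact boxes $\overline K\times C$, then the number of components of $\{\xi\in\overline K\mid F(\xi,c)=0\}$ is bounded for $c\in C$. We apply this to $\sum c_je^{i\la a_j+\tau b_j,\xi\ra}$, with parameters $\re c_j,\im c_j\in[-1,1]$ and $\tau\in[0,1]$.

Fatou's lemma and $(*)$ now give $\lim M_N/N^2\le\int\limsup m_N<12$.
\end{proof}

\section{Proof of Theorem 1.1}

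We begin with the upper bound, where degenerate zeros must be allowed for. An isolated zero of $f$ on $T^2$ is an isolated zero on $T^2$ of an irreducible factor $g$ of $f$. Let $P_g$ be the Newton polygon of $g$, possibly a segment. The mixed area is bilinear, non-negative and monotone, so $\sum_g\beta(P_g)\le\beta(P)$. It is therefore enough to show that $g$ has at most $\beta(P_g)$ isolated zeros.

If $g$ and $g^*$ are coprime, this is Bernstein's theorem. Otherwise $g^*=\lambda z^ag$ with $|\lambda|=1$. Then $P_g$ is centrally symmetric, and $\sqrt\lambda\,e^{i\la a,\theta\ra/2}g$ is a real function of $\theta\in\R^2$. An isolated zero of such a function is a critical point. Since $g$ is not a monomial, one of the polynomials $z_k\partial g/\partial z_k$ is not a constant multiple of $g$. Its exponents lie in $P_g$, so it is not divisible by $g$. Thus $g$ has at most $\MV(P_g,P_g)=\beta(P_g)$ isolated zeros.

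\smallskip
We turn to the construction. First we find $w\in\Z^2$ such that, for $Q=P-w/2$,
\begin{equation}\label{min}
\text{the function }\min(h_Q,h_{-Q})\text{ is convex.}
\end{equation}
This is the polygonal case of Schneider's theorem. As in \cite{S}, the point $w/2$ is taken in an extreme position on the middle hedgehog of $P$, the curve formed by the midpoints of affine diameters. We include a proof, since we need $w$ to be integral.

The function $h_P(u)-h_P(-u)$ is odd, continuous and piecewise linear. On each open cone of the common refinement of the normal fans of $P$ and $-P$, its gradient is a sum of two vertices of $P$. Among these gradients choose one, $w$, with the least first coordinate. Then
\[
\psi(u)=h_Q(u)-h_{-Q}(u)=h_P(u)-h_P(-u)-\la w,u\ra
\]
is non-decreasing in $u_1$ and vanishes on a pair of opposite open cones. Take a line through the origin which passes through these cones and is not the $u_1$-axis. We have $\psi\ge0$ on one side of this line, $\psi\le0$ on the other, and $\psi=0$ near each of its non-zero points. So $\min(h_Q,h_{-Q})$ coincides with $h_Q$ or with $h_{-Q}$ near any point of $\R^2\setminus\{0\}$. It is therefore convex on every line missing the origin, and by continuity on every line. This proves \eqref{min}.

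Put $Z^-=Q\cap(-Q)$ and $Z^+=\conv(Q\cup(-Q))$. By \eqref{min}, their support functions are $\min(h_Q,h_{-Q})$ and $\max(h_Q,h_{-Q})$. Consequently
\[
Z^-+Z^+=Q-Q=P-P,
\]
and every vertex of $Z^\pm$ is a vertex of $Q$ or of $-Q$. In particular, these vertices lie in $\Lambda=\Z^2+w/2=-\Lambda$. Moreover,
\begin{equation}\label{union}
Z^+=Q\cup(-Q).
\end{equation}
Indeed, let $x\notin Q\cup(-Q)$. The open sets $\{u\mid h_Q(u)<\la x,u\ra\}$ and $\{u\mid h_{-Q}(u)<\la x,u\ra\}$ are non-empty. Their union is convex by \eqref{min}, so they intersect, and a common element separates $x$ from $Z^+$.

By \eqref{union}, $\Area(Z^-)+\Area(Z^+)=2\Area(P)$. So \eqref{mv} gives
\begin{equation}\label{equal}
\MV(Z^-,Z^+)=\Area(P-P)-2\Area(P)=\beta(P).
\end{equation}

The polygons $Z^\pm$ are symmetric about the origin ($Z^-$ may be a segment), and their sides are integral vectors. Hence $Z^\pm=\sum_j[-v_j^\pm/2,v_j^\pm/2]$ for some non-zero $v_j^\pm\in\Z^2$. Consider the real functions
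\[
F^\pm(\theta)=\prod_j\sin\frac{\la v_j^\pm,\theta\ra-t_j^\pm}2,\qquad\theta\in\R^2 .
\]
The frequencies of $F^\pm$ are the sums $\sum_j\sigma_jv_j^\pm/2$, $\sigma_j\in\{1,-1\}$. These sums are congruent modulo $\Z^2$ and include the vertices of $Z^\pm$, so they lie in $Z^\pm\cap\Lambda$. The $j$-th factor vanishes simply on the curve $\la v_j^\pm,\theta\ra\equiv t_j^\pm\pmod{2\pi}$ in $T^2$. Choose the constants $t_j^\pm$ generically, so that parallel curves are disjoint and no three curves have a common point. Then all the solutions of $F^-=F^+=0$ are non-degenerate, and by \eqref{equal} their number on $T^2$ is
\[
\sum_{j,k}|\det(v_j^-,v_k^+)|=\MV(Z^-,Z^+)=\beta(P).
\]

Write $F^+=\sum c_ae^{i\la a,\theta\ra}$, where $c_{-a}=\bar c_a$. By \eqref{union}, from each pair $\pm a$ of non-zero frequencies we can select one which lies in $Q$. Let $A$ be the set of the selected frequencies, and put
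\[
R=ic_0+2i\sum_{a\in A}c_ae^{i\la a,\theta\ra},
\]
where $c_0=0$ if $0\notin\Lambda$. Then $\im R=F^+$, and the frequencies of $R$ lie in $Q\cap\Lambda$ (note that $0\in Z^-\subset Q$). Therefore
\[
f_\varepsilon=e^{i\la w,\theta\ra/2}\,(F^-+\varepsilon R)
\]
is a Laurent polynomial with exponents in $P$. For real $\varepsilon\ne0$, its unimodular zeros are the solutions of
\[
F^-+\varepsilon\re R=0,\qquad F^+=0 .
\]
By the implicit function theorem, $f_\varepsilon$ has at least $\beta(P)$ non-degenerate zeros on $T^2$ when $\varepsilon$ is small.

These zeros persist under a small generic change of all the coefficients indexed by $P\cap\Z^2$. The new polynomial $f$ has Newton polygon $P$, and by Bertini's theorem it defines a non-singular irreducible curve in $(\C^*)^2$. It has a non-degenerate zero, so it is coprime to $f^*$. Its zero set on $T^2$ is thus finite, and by the upper bound it consists of exactly $\beta(P)$ points. \qed

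\begin{proof}[Proof of Corollary \ref{cor}]
If $p_1(T^1)\cap p_2(T^1)$ is finite, then $p_1(z_1)-p_2(z_2)$ has finitely many zeros on $T^2$, and they map onto this intersection. The exponents of this polynomial lie in
\[
P=\conv\{(n_1,0),(0,n_2),(-m_1,0),(0,-m_2)\}.
\]
By \eqref{mv}, $\beta(P)=2n_1n_2+2\max(m_1n_2,m_2n_1)$, so the bound follows from Theorem \ref{main}.

To attain it, assume that $m_1n_2\ge m_2n_1$ and take $p_1=z_1^{n_1}+z_1^{-m_1}$, $p_2=-z_2^{n_2}$. The equation $p_1=p_2$ is the pull-back of $1+s_1+s_2=0$ under the covering $s=(z_1^{n_1+m_1},z_1^{m_1}z_2^{n_2})$. It therefore has $2n_2(n_1+m_1)=\beta(P)$ non-degenerate unimodular solutions. They depend analytically on the real and imaginary parts of the coefficients of $p_1,p_2$.

It remains to separate the values of $p_1$ at these solutions. Let $z\ne z'$ be two solutions, say with $z_1\ne z_1'$; the case $z_2\ne z_2'$ is symmetric. Add to $p_1$ a small linear polynomial which vanishes at $z_1'$ and whose value at $z_1$ is transversal to the corresponding branch of $p_1(T^1)$. The intersection point given by $z'$ stays fixed, while the one given by $z$ moves. Hence, after a small generic perturbation, all $\beta(P)$ intersection points are distinct.
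\end{proof}

\end{document}
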